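\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp Limits on Deviations from Universality in Ultracold Molecular Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultracold $^6$Li$_2$ molecules colliding with $^6$Li atoms are lost far more slowly than the universal model predicts, and this has been attributed to a scarcity of decay states. We determine how large a deviation a given set of decay states allows when the collision complex is chaotic. For any number of exit channels with arbitrary transmissions, the distribution of the loss is confined between two closed-form expressions, both of them sharp. If the transmissions sum to $\theta$, the probability of a rate below a fraction $\varepsilon$ of its mean is at most $e\,[4\varepsilon/(1+\varepsilon)^2]^{(\theta-1)/2}$. This upper bound also holds in the presence of direct reactions and after averaging over spin states. Within the statistical description, the Li$_2$+Li measurement implies at 99\% confidence that either $\theta<11$ or the colliding pair is partly reflected before a complex forms.
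\end{abstract}

\maketitle

Ultracold molecules allow a reaction to be studied in a single partial wave and from a single internal state \cite{Review}. Their loss rates nevertheless often reveal little about the reaction itself. If all flux reaching short range disappears, the rate takes a universal value fixed by the van der Waals interaction \cite{IJ,Gao}. Information about short-range dynamics is carried by deviations from this value, so it is important to know what can produce them.

Wang \emph{et al.} observed such a deviation for $^6$Li$_2$ in its highest vibrational level colliding with $^6$Li \cite{Wang}. They connected it to the low density of decay states of light systems and to a depletion effect found in close-coupling calculations \cite{Depletion}. Nonuniversal loss has since been seen in RbCs+RbCs \cite{Gregory} and NaLi+Na \cite{Son}. It is usually described by a fitted single-channel loss parameter, a description that becomes less accurate when few channels are open and flux can return from them \cite{Frye}. Statistical theories of the collision complex provide mean rates \cite{Mayle,Croft,Christianen}. The spread about the mean has been sampled numerically \cite{Christianen,Morita} and derived for a two-channel model \cite{BohnWang}, and the limits of these theories remain under study \cite{XuBohn}.

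The underlying problem is reflection from a chaotic cavity, reviewed in Ref.~\cite{FS26}. The reflection distribution is elementary when all exit channels are perfectly open \cite{Pereyra,BB}. For partially open channels and time-reversal symmetry, the known exact results are derivatives of a threefold integral \cite{SSF,FSS} or hypergeometric functions of matrix argument \cite{JVK}. An elementary interpolation formula exists for uniform absorption, but it is heuristic \cite{FS04}.

Here we obtain elementary upper and lower bounds on the entire distribution, valid for any number of channels and any transmissions. We show that both are sharp, and that direct reactions cannot increase the fluctuations of the loss rate. To our knowledge these results are new. They turn the link between decay states and universality into inequalities that can be tested against a measured rate.

We consider threshold $s$-wave collisions with an entrance channel $0$ and $N\ge1$ open exit channels. Let $r_s$ be the amplitude for reflection from short range back into channel $0$. With a suitable phase convention, quantum defect theory gives the scattering length $a=\bar a\,[1-i(1+r_s)/(1-r_s)]$ \cite{IJ}. The two-body decay coefficient is then
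\begin{equation}\label{eq:qdt}
\beta=\beta_u\frac{1-|r_s|^2}{|1-r_s|^2},\qquad
\beta_u=g\frac{4\pi\hbar\bar a}{\mu},\qquad
\bar a\approx0.478\left(\frac{2\mu C_6}{\hbar^2}\right)^{1/4},
\end{equation}
where $\mu$ is the reduced mass, $\beta_u$ is the universal value, and $g$ is $1$ for distinguishable partners and $2$ for identical bosons.

Our physical assumption is that the complex is chaotic and time-reversal invariant. Precisely, the short-range scattering matrix $S$, with $S_{00}=r_s$, follows the Poisson kernel with an arbitrary mean $\langle S\rangle$ of norm less than one. This is the maximum-entropy ensemble for a given prompt response \cite{MPS}, and it is also the ensemble generated by a Hamiltonian from the Gaussian orthogonal ensemble \cite{Brouwer}. Diagonal elements of $\langle S\rangle$ describe prompt reflection, and off-diagonal elements describe direct reactions. Analytic functions of $S$ average to their value at $\langle S\rangle$.

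Prompt reflection in the entrance channel can be factored out. Put $m=\langle r_s\rangle$ and
\[
r=\frac{1-m^*}{1-m}\,\frac{r_s-m}{1-m^*r_s}.
\]
Substitution in Eq.~(\ref{eq:qdt}) gives
\begin{equation}\label{eq:factor}
\beta=\bar\beta\,x,\qquad
x=\frac{1-|r|^2}{|1-r|^2},\qquad
\bar\beta=\beta_u\frac{1-|m|^2}{|1-m|^2}.
\end{equation}
We will confirm that $\langle x\rangle=1$. The mean rate is therefore $\bar\beta$, the familiar single-channel result, and at fixed $m$ the exit channels affect only the fluctuating factor $x$.

Passing from $r_s$ to $r$ amounts to placing a fixed barrier in channel $0$, which maps one Poisson kernel to another \cite{MPS,Brouwer}. From now on $S$ denotes the transformed matrix, so that $S_{00}=r$ and $\langle r\rangle=0$. Write $\langle S\rangle=-V\gamma V^T$, with $V$ unitary, $\gamma={\rm diag}(\rho_0,\dots,\rho_N)$ and $0\le\rho_0\le\dots\le\rho_N<1$. The ensemble has the standard realization \cite{Brouwer}
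\begin{equation}\label{eq:S}
S=V\bigl(-\gamma+\sqrt T\,G\sqrt T\bigr)V^T,\qquad
G=(U^{-1}-\gamma)^{-1},\qquad T=1-\gamma^2,
\end{equation}
where $U$ is drawn from the circular orthogonal ensemble. The effective number of decay channels is
\begin{equation}
\theta=\sum_{j=1}^N T_j,\qquad T_j=1-\rho_j^2 .
\end{equation}
Without direct reactions we may take $V=1$ and $\rho_0=0$. The $T_j$ are then the transmissions of the exit channels, and $T_N$ is the smallest of them.

Our first result concerns this case. The phase of $r$ is uniform and independent of its modulus, because $U$ can be rephased in channel $0$. All statistics are thus contained in the function $F(W)={\rm Prob}(w>W)$, where $w=|r|^2/(1-|r|^2)$. We will prove that, for every $W\ge0$,
\begin{equation}\label{eq:main}
Q(W)\;\le\;F(W)\;\le\;Q(W)\sqrt{\frac{1+W}{1+T_NW}},\qquad
Q(W)=\prod_{j=1}^N\frac1{\sqrt{1+T_jW}} .
\end{equation}
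The two bounds coincide for perfectly open channels, and their ratio never exceeds $\sqrt{1+W}$, however large $N$ is. Our second result holds with or without direct reactions. For $\theta>1$ and $0<\varepsilon<1$,
\begin{equation}\label{eq:tail}
{\rm Prob}\bigl(\beta\le\varepsilon\bar\beta\bigr)\le
e\left[\frac{4\varepsilon}{(1+\varepsilon)^2}\right]^{(\theta-1)/2}.
\end{equation}

Both derivations use the function
\begin{equation}
\Phi(M)=\bigl\langle\ln|\det(1-MU)|\bigr\rangle
\end{equation}
of a complex symmetric matrix $M$. It has three simple properties. First, it depends only on the singular values of $M$, since the ensemble is invariant under $U\to YUY^T$ for unitary $Y$. Second, it vanishes for $\|M\|<1$, as follows by averaging over the overall phase of $U$. Third, it is nondecreasing in each singular value. Indeed, for diagonal $M$ the determinant has the form $c_1+c_2M_{jj}$, and the average of its log-modulus over the phase of $M_{jj}$ is $\ln\max(|c_1|,|c_2M_{jj}|)$.

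We begin with Eq.~(\ref{eq:main}). It suffices to treat $0<\rho_j<1$ for $j\ge1$, since perfectly open channels follow by continuity. We have $r=G_{00}$, and with $q_j=G_{0j}$ the unitarity of $S$ gives
\begin{equation}\label{eq:flux}
\sum_{j=1}^N T_j|q_j|^2=1-|r|^2 .
\end{equation}
Set $s=W/(1+W)$ and $z=s^{-1/2}$, so that $w>W$ means $|r|^2>s$. Define
\begin{equation}\label{eq:uj}
u_j(W)=\rho_j\,{\rm Re}\,\bigl\langle\Theta(|r|^2-s)\,q_j^2/r\bigr\rangle ,
\end{equation}
where $\Theta$ is the step function.

An exact differential equation for $F$ follows from invariance under mixing channel $0$ with one exit channel $j$. This is an identity of the type satisfied by the Poisson kernel in Hua's theory \cite{Hua}, and we derive it directly. Under $U\to e^AUe^{A^T}$, with $A$ infinitesimal and anti-Hermitian,
\[
\delta G=(1+G\gamma)AG+GA^T(1+\gamma G).
\]
Take $A_{0j}=\alpha$ and $A_{j0}=-\alpha^*$ as the only nonzero elements, and abbreviate $\rho=\rho_j$, $q=q_j$, $h=G_{jj}$. Then
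\begin{align}
\delta r&=2\alpha q-2\alpha^*\rho qr,\nonumber\\
\delta q&=\alpha h-\alpha^*\bigl[\rho q^2+(1+\rho h)r\bigr],\\
\delta|r|^2&=2\alpha\,(qr^*-\rho q^*|r|^2)+2\alpha^*(q^*r-\rho q|r|^2).\nonumber
\end{align}
Let $f(|r|^2)$ be smooth and vanish near $r=0$. The coefficient of $\alpha$ in $\langle\delta(fq)\rangle=0$ and the coefficient of $\alpha^*$ in $\langle\delta(fq/r)\rangle=0$ give, respectively,
\begin{align}
\bigl\langle fh+2f'\,(q^2r^*-\rho|q|^2|r|^2)\bigr\rangle&=0,\nonumber\\
\bigl\langle f\,(\rho q^2/r-1-\rho h)+2f'\,(|q|^2-\rho q^2r^*)\bigr\rangle&=0 .
\end{align}
Adding $\rho$ times the first equation to the second eliminates both $h$ and $q^2r^*$:
\begin{equation}\label{eq:ward}
2\bigl\langle f'\,(1-\rho_j^2|r|^2)\,|q_j|^2\bigr\rangle=\bigl\langle f\,(1-\rho_jq_j^2/r)\bigr\rangle .
\end{equation}
Now choose $f'(s)=\psi(s)/(1-\rho_j^2s)$, with $\psi$ an arbitrary real test function on $(0,1)$. Take the real part of Eq.~(\ref{eq:ward}), multiply by $T_j$, sum over $j$ and use Eq.~(\ref{eq:flux}). This yields
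\[
2\bigl\langle(1-|r|^2)\,\psi(|r|^2)\bigr\rangle
=\int_0^1ds\,\psi(s)\sum_{j=1}^N\frac{T_j(F-u_j)}{1-\rho_j^2s}.
\]
Hence $|r|^2$ has a probability density on $(0,1)$, and in terms of $W$,
\begin{equation}\label{eq:ode}
\frac{dF}{dW}=-\frac12\sum_{j=1}^N\frac{T_j\,(F-u_j)}{1+T_jW},
\qquad\text{or}\qquad
\frac{d}{dW}\frac FQ=\frac1{2Q}\sum_{j=1}^N\frac{T_ju_j}{1+T_jW}.
\end{equation}
The initial condition is $F(0)=1$. This holds because $r$ is a real-analytic function of $U$ that equals $1$ at $U=1$, and so vanishes with probability zero.

To determine the sign of $u_j$, introduce
\begin{equation}\label{eq:Xi}
\Xi=\Phi\bigl({\rm diag}(z,\rho_1,\dots,\rho_N)\bigr)
=\langle\ln|1-zr|\rangle=\bigl\langle\ln\max(1,z|r|)\bigr\rangle .
\end{equation}
The second equality uses $\Phi(\gamma)=0$, and the third uses the uniform phase of $r$. Since $\partial r/\partial\rho_j=q_j^2$, differentiation gives
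\begin{equation}\label{eq:der}
F=z\frac{\partial\Xi}{\partial z}=-2W(1+W)\frac{\partial\Xi}{\partial W},\qquad
u_j=\rho_j\frac{\partial\Xi}{\partial\rho_j}=-2(1-T_j)\frac{\partial\Xi}{\partial T_j}.
\end{equation}
The monotonicity of $\Phi$ implies $u_j\ge0$. By Eq.~(\ref{eq:ode}), $F/Q$ is nondecreasing, which proves the lower bound in Eq.~(\ref{eq:main}).

For the upper bound we use the exact representation of Savin, Sommers, and Fyodorov [Eqs.~(10) and (12) of Ref.~\cite{SSF}], extended to arbitrary exit channels in Ref.~\cite{FSS}. In the integration variables of Ref.~\cite{VWZ} it reads
\begin{align}
\Xi={}&\frac1{2\pi}\int_0^1\!d\lambda\int_W^\infty\!d\lambda_1\int_0^W\!d\lambda_2\,
\frac{\lambda(\lambda_1-\lambda_2)}{\sqrt{\lambda_1\lambda_2}\,(\lambda+\lambda_1)^2(\lambda+\lambda_2)^2}\,
\frac{W+\lambda}{\sqrt{(\lambda_1-W)(W-\lambda_2)}}\nonumber\\
&\times\frac{1-\lambda}{\sqrt{(1+\lambda_1)(1+\lambda_2)}}\,
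\prod_{j=1}^N\frac{1-T_j\lambda}{\sqrt{(1+T_j\lambda_1)(1+T_j\lambda_2)}} .\label{eq:triple}
\end{align}
The integrand is nonnegative and almost scale invariant. For $0<\kappa\le1$, replace $W$ by $W/\kappa$ and $T_j$ by $\kappa T_j$, and rescale all three integration variables by $1/\kappa$. The first line, including the differentials, is homogeneous of degree zero, and the product over $j$ is unchanged. All dependence on $\kappa$, including that of the upper limit of $\lambda$, is contained in the factor
\[
\frac{\max(0,1-\lambda/\kappa)}{\sqrt{(1+\lambda_1/\kappa)(1+\lambda_2/\kappa)}},
\]
which is nondecreasing in $\kappa$. So $\Xi(W/\kappa,\kappa T_j)$ is nondecreasing too. Differentiating at $\kappa=1$ and using Eq.~(\ref{eq:der}) gives
\begin{equation}\label{eq:key}
\sum_{j=1}^N\frac{T_ju_j}{1-T_j}\le\frac{F}{1+W}.
\end{equation}
The ratio $(1-T_j)/(1+T_jW)$ is largest for $j=N$. Equations~(\ref{eq:ode}) and (\ref{eq:key}) therefore combine into
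\begin{equation}\label{eq:log}
\frac{d}{dW}\ln\frac FQ\le\frac{1-T_N}{2(1+W)(1+T_NW)}
=\frac{d}{dW}\ln\sqrt{\frac{1+W}{1+T_NW}} .
\end{equation}
Integration from $W=0$ completes the proof of Eq.~(\ref{eq:main}).

Equation~(\ref{eq:triple}) was obtained by the supersymmetry method, and it can be avoided at the cost of a constant factor. The function $\Phi({\rm diag}(z^\zeta,\rho_1^\zeta,\dots,\rho_N^\zeta))$ is subharmonic in $\zeta$ and independent of ${\rm Im}\,\zeta$, so it is convex for real $\zeta>0$. By Eq.~(\ref{eq:Xi}) it lies between $0$ and $\zeta\ln z$. Its slope at $\zeta=1$ is therefore nonnegative, meaning $F\ln z+\sum_ju_j\ln\rho_j\ge0$. Since $T_j\le-\ln\rho_j^2$, this gives $\sum_jT_ju_j\le F\ln(1+1/W)$. Equation~(\ref{eq:ode}) then integrates to
\begin{equation}\label{eq:elem}
F\le Q\,\sqrt{1+W}\,(1+1/W)^{W/2}\le Q\sqrt{e(1+W)} .
\end{equation}
With this estimate alone, the argument below gives Eq.~(\ref{eq:tail}) with $e^{3/2}$ in place of $e$.

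Both sides of Eq.~(\ref{eq:main}) are sharp. The lower bound is attained when all $T_j=1$. The upper bound, which we call $F_+$, is attained as $N\to\infty$ at fixed $W>0$ for any common transmission. To see this, put $\theta'=\theta/(1+T_NW)$. The integral in Eq.~(\ref{eq:triple}) concentrates where $\lambda$, $\lambda_2$ and $t=\lambda_1-W$ are of order $1/N$, and Laplace's method gives
\[
\Xi\sim\frac{Q(W)}{2\pi W\sqrt{1+W}}
\int_0^\infty\!dt\,\frac{e^{-\theta't/2}}{\sqrt t}
\int_0^\infty\!\!\int_0^\infty\!d\lambda\,d\lambda_2\,
\frac{\lambda\,e^{-\theta(\lambda+\lambda_2/2)}}{\sqrt{\lambda_2}\,(\lambda+\lambda_2)^2}
=\frac{Q(W)}{W\sqrt{(1+W)\theta\theta'}} .
\]
The single and double integrals equal $\sqrt{2\pi/\theta'}$ and $\sqrt{2\pi/\theta}$, respectively. Inserting $F_+$ in place of $F$ in $\Xi=\int_W^\infty F(w)\,dw/[2w(1+w)]$ produces the same leading term. By Eq.~(\ref{eq:log}), $F/F_+$ is nonincreasing and at most one, so it must tend to one.

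These bounds pass directly to the decay coefficient. We have $1/x=1+2w-2\sqrt{w(1+w)}\cos(\arg r)$, so $x\le\varepsilon<1$ requires $w\ge W_\varepsilon=(1-\varepsilon)^2/4\varepsilon$. For such $w$, it occurs for a fraction
\[
\frac1\pi\arccos\frac{1/\varepsilon-1-2w}{2\sqrt{w(1+w)}}
\]
of the phases. Averaging over $w$ and integrating by parts gives
\begin{equation}\label{eq:kernel}
{\rm Prob}(\beta\le\varepsilon\bar\beta)=\frac1{4\pi\sqrt\varepsilon}\int_{W_\varepsilon}^\infty
\left(\frac{1-\varepsilon}{w}+\frac{1+\varepsilon}{1+w}\right)\frac{F(w)\,dw}{\sqrt{w-W_\varepsilon}} .
\end{equation}
The kernel is positive, so Eq.~(\ref{eq:main}) bounds this probability from both sides.

The inequalities $(1+W)^{T_j}\le1+T_jW\le e^{T_jW}$ give a version that involves only $\theta$:
\begin{equation}\label{eq:theta}
e^{-\theta W/2}\le F(W)\le(1+W)^{-(\theta-1)/2}.
\end{equation}
The phase averages of $x$ and $x^2$ are $1$ and $1+2w$. Hence $\langle x\rangle=1$ and ${\rm Var}(x)=2\int_0^\infty F\,dW$, and for $\theta>3$,
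\begin{equation}\label{eq:var}
\frac4\theta\le\frac{{\rm Var}(\beta)}{\bar\beta^2}\le\frac4{\theta-3}.
\end{equation}
For large $\theta$, the width of the distribution is thus almost independent of how the transmission is shared among channels. The tail is not, since $Q$ ranges from a power law for perfectly open channels to an exponential for many weak ones.

Equation~(\ref{eq:theta}) also supplies a simple comparison distribution. Fix $0<\nu\le\theta-1$, and let $x_\nu$ be the variable $x$ for uniform phase and $F=(1+W)^{-\nu/2}$. The density of $r$ is then proportional to $(1-|r|^2)^{\nu/2-1}$. Writing $(1+r)/(1-r)=x+i\eta$ and integrating over $\eta$ gives the density of $x_\nu$,
\begin{equation}\label{eq:bp}
p_\nu(x)=\frac{x^{\nu/2-1}(1+x)^{-\nu-1}}{{\rm B}(\nu/2,\nu/2+1)},
\end{equation}
where ${\rm B}$ is the beta function. For integer $\nu$, this is the law for $\nu$ perfectly open channels that follows from Refs.~\cite{Pereyra,BB}. Since $x$ is harmonic in $r$, a convex function $\varphi(x)$ is subharmonic in $r$, and its phase average increases with $|r|$. For every nonnegative convex $\varphi$, Eq.~(\ref{eq:theta}) therefore implies
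\begin{equation}\label{eq:convex}
\langle\varphi(x)\rangle\le\langle\varphi(x_\nu)\rangle .
\end{equation}

We now show that Eq.~(\ref{eq:convex}) survives direct reactions. In Eq.~(\ref{eq:S}), let $n$ be the unit vector with components $n_j=V_{0j}$, and put $\tau=\sqrt T\,n$. The condition $\langle r\rangle=0$ reads $n^T\gamma n=0$, so $r=\tau^TG\tau$. For any complex $z$, the rank-one determinant formula gives
\begin{equation}
\langle\ln|1-zr|\rangle=\Phi(M),\qquad M=\gamma+z\,\tau\tau^T .
\end{equation}
To bound the singular values of $M$, take an arbitrary vector $b$ and use the unitary map
\[
\begin{pmatrix}\gamma&\sqrt T\\ \sqrt T&-\gamma\end{pmatrix}
\begin{pmatrix}b\\ z(\tau^Tb)\,n\end{pmatrix}
=\begin{pmatrix}Mb\\ b'\end{pmatrix}.
\]
Here $n^Tb'=\tau^Tb$, so $|b'|\ge|\tau^Tb|$. Conservation of the norm gives
\[
|Mb|^2\le|b|^2+(|z|^2-1)\,|\tau^Tb|^2 .
\]
Because $|\tau|\le1$, the largest singular value of $M$ is at most $|z|$ when $|z|\ge1$. Because $M-\gamma$ has rank at most one, Weyl's inequalities bound the remaining singular values, in decreasing order, by $\rho_N,\dots,\rho_1$. The monotonicity of $\Phi$ now yields
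\begin{equation}\label{eq:pot}
\langle\ln|1-zr|\rangle\le\langle\ln|1-zr'|\rangle ,
\end{equation}
where $r'$ is the amplitude for a complex with transmissions $T_1,\dots,T_N$ and no direct reactions. For $|z|<1$ both sides vanish, since all positive integer powers of $r$ and $r'$ have zero mean.

A function subharmonic near the closed unit disk is a harmonic function plus a positive superposition of logarithms $\ln|r-\zeta|$. The harmonic part has the same mean for $r$ and $r'$. By Eq.~(\ref{eq:pot}), the whole function has no larger a mean for $r$ than for $r'$. Applying this to $\varphi(x(\kappa r))$ with $\kappa<1$ gives
\[
\langle\varphi(x(\kappa r))\rangle\le\langle\varphi(x(\kappa r'))\rangle\le\langle\varphi(x(r'))\rangle .
\]
Fatou's lemma as $\kappa\to1$ establishes Eq.~(\ref{eq:convex}) in general. The choice $\varphi=\max(x-k,0)$ with $k\to\infty$ shows that the variables $x(\kappa r)$ are uniformly integrable. Each has mean one, so $\langle x\rangle=1$ here as well. The upper bound in Eq.~(\ref{eq:var}) also carries over.

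A measured rate is often a fixed weighted sum over spin states or symmetry sectors. Then $\beta/\bar\beta$ is a convex combination of the individual factors $x$. By Jensen's inequality it also obeys Eq.~(\ref{eq:convex}), whatever the correlations between sectors, with $\theta$ the smallest of their values.

To obtain Eq.~(\ref{eq:tail}), take $\varphi=\max(k-x,0)$ with $\varepsilon<k\le1$. Markov's inequality and Eq.~(\ref{eq:convex}) give
\begin{equation}\label{eq:put}
{\rm Prob}(\beta\le\varepsilon\bar\beta)\le\frac1{k-\varepsilon}\int_0^k{\rm Prob}(x_\nu\le t)\,dt .
\end{equation}
The integrand is at most $D(t)=(1+W_t)^{-\nu/2}=[4t/(1+t)^2]^{\nu/2}$. The function $\ln D$ is concave on $(0,1]$, so $D(t)\le D(\varepsilon)e^{c(t-\varepsilon)}$, where $c=D'(\varepsilon)/D(\varepsilon)>0$. If $\varepsilon+1/c\le1$, choosing $k=\varepsilon+1/c$ bounds the right side of Eq.~(\ref{eq:put}) by $eD(\varepsilon)$. Otherwise $1=D(1)<eD(\varepsilon)$, and the same bound is trivial. Setting $\nu=\theta-1$ proves Eq.~(\ref{eq:tail}). Its rate of exponential decay with $\theta$ is optimal, because perfectly open channels follow Eq.~(\ref{eq:bp}) with $\nu=\theta$ and have the same rate.

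We can now return to Li$_2$+Li. Taking $C_6$ to be twice the atomic value of $1393$ a.u.\ \cite{Yan} gives $\bar a\approx38\,a_0$ and $\beta_u\approx4.0\times10^{-10}$ cm$^3$/s. The measured limit $\beta<5\times10^{-11}$ cm$^3$/s \cite{Wang} then means $\beta<\beta_u/8$, a slightly more conservative ratio than the factor of ten quoted there.

Suppose first that there is no prompt reflection at the entrance, so that $m=0$ and $\bar\beta=\beta_u$. If $\theta\ge11$, we may use Eq.~(\ref{eq:put}) with $\nu=10$, $\varepsilon=1/8$ and $k=1/6$. Let $P_l$ be the probability of at least $l$ successes in ten trials of probability $1/7$. Integrating Eq.~(\ref{eq:bp}) expresses the bound as
\[
{\rm Prob}(\beta\le\beta_u/8)\le4P_5-24P_6=\frac{1\,842\,988}{7^{10}}<0.7\% .
\]
The molecule has 38 lower vibrational levels \cite{Strecker}, so at least 38 exit channels are open even before rotation is counted. If they were fully transmitting, Eq.~(\ref{eq:tail}) would put the probability of the observation below $10^{-7}$. A count of the open decay states therefore cannot by itself explain the measurement.

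Suppose instead that $\theta\ge38$ and $m$ is arbitrary. Equation~(\ref{eq:tail}) gives $\beta>0.32\,\bar\beta$ with probability above 99\%, while Eq.~(\ref{eq:factor}) gives $\bar\beta\ge\beta_u(1-|m|)/(1+|m|)$. At this confidence level, the measurement requires a prompt reflection probability $|m|^2>0.19$ in at least one contributing spin sector. As $\theta\to\infty$, the limit tightens to the single-channel value $|m|^2\ge49/81$.

Prompt reflection is compatible with the depletion picture, in which the last vibrational level couples only weakly to the collision partner \cite{Depletion,Wang}. Our bounds do not calculate $m$ or $\theta$ for lithium, which would require the three-body dynamics. They are statements about the chaotic ensemble, so a complex that is not chaotic remains a third possibility.

In summary, we have derived sharp closed-form bounds on the distribution of ultracold loss rates for a chaotic complex with arbitrary exit transmissions. The probability of a given suppression below the mean rate falls exponentially with the total transmission, and direct reactions cannot evade this limit. Within this description, the slow decay of Li$_2$ in collisions with Li points to prompt reflection at the entrance, or to decay channels that together transmit less than eleven fully open ones.

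\begin{thebibliography}{99}
\bibitem{Review} G. Qu\'em\'ener and P. S. Julienne, Chem. Rev. \textbf{112}, 4949 (2012).
\bibitem{IJ} Z. Idziaszek and P. S. Julienne, Phys. Rev. Lett. \textbf{104}, 113202 (2010).
\bibitem{Gao} B. Gao, Phys. Rev. Lett. \textbf{105}, 263203 (2010).
\bibitem{Wang} T. T. Wang, M.-S. Heo, T. M. Rvachov, D. A. Cotta, and W. Ketterle, Phys. Rev. Lett. \textbf{110}, 173203 (2013); arXiv:1301.3566.
\bibitem{Depletion} G. Qu\'em\'ener, J.-M. Launay, and P. Honvault, Phys. Rev. A \textbf{75}, 050701 (2007).
\bibitem{Gregory} P. D. Gregory \emph{et al.}, Nat. Commun. \textbf{10}, 3104 (2019).
\bibitem{Son} H. Son \emph{et al.}, Science \textbf{375}, 1006 (2022).
\bibitem{Frye} M. D. Frye, P. S. Julienne, and J. M. Hutson, New J. Phys. \textbf{17}, 045019 (2015).
\bibitem{Mayle} M. Mayle, G. Qu\'em\'ener, B. P. Ruzic, and J. L. Bohn, Phys. Rev. A \textbf{87}, 012709 (2013).
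\bibitem{Croft} J. F. E. Croft, J. L. Bohn, and G. Qu\'em\'ener, Phys. Rev. A \textbf{102}, 033306 (2020).
\bibitem{Christianen} A. Christianen, G. C. Groenenboom, and T. Karman, Phys. Rev. A \textbf{104}, 043327 (2021).
\bibitem{Morita} M. Morita, R. V. Krems, and T. V. Tscherbul, Phys. Rev. Lett. \textbf{123}, 013401 (2019).
\bibitem{BohnWang} J. L. Bohn and R. R. W. Wang, arXiv:2309.15236.
\bibitem{XuBohn} K. B. Xu and J. L. Bohn, arXiv:2604.12063.
\bibitem{FS26} Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
\bibitem{Pereyra} P. Pereyra and P. A. Mello, J. Phys. A \textbf{16}, 237 (1983).
\bibitem{BB} P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B \textbf{55}, 4695 (1997).
\bibitem{SSF} D. V. Savin, H.-J. Sommers, and Y. V. Fyodorov, JETP Lett. \textbf{82}, 544 (2005); arXiv:cond-mat/0502359.
\bibitem{FSS} Y. V. Fyodorov, D. V. Savin, and H.-J. Sommers, J. Phys. A \textbf{38}, 10731 (2005).
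\bibitem{JVK} A. Jarosz, P. Vidal, and E. Kanzieper, Phys. Rev. B \textbf{91}, 180203 (2015).
\bibitem{FS04} Y. V. Fyodorov and D. V. Savin, JETP Lett. \textbf{80}, 725 (2004).
\bibitem{MPS} P. A. Mello, P. Pereyra, and T. H. Seligman, Ann. Phys. (N.Y.) \textbf{161}, 254 (1985).
\bibitem{Brouwer} P. W. Brouwer, Phys. Rev. B \textbf{51}, 16878 (1995).
\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (American Mathematical Society, Providence, 1963).
\bibitem{VWZ} J. J. M. Verbaarschot, H. A. Weidenm\"uller, and M. R. Zirnbauer, Phys. Rep. \textbf{129}, 367 (1985).
\bibitem{Yan} Z.-C. Yan, J. F. Babb, A. Dalgarno, and G. W. F. Drake, Phys. Rev. A \textbf{54}, 2824 (1996).
\bibitem{Strecker} K. E. Strecker, G. B. Partridge, and R. G. Hulet, Phys. Rev. Lett. \textbf{91}, 080406 (2003).
\end{thebibliography}

\end{document}
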